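\documentclass[twocolumn,prd,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Global Approach to de Sitter Expansion in Coupled Yang-Mills Field Dark Energy Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coupled Yang-Mills dark energy is known to end in de Sitter expansion, without a big rip, provided that an attracting critical point exists and is reached. We remove this proviso, for all solutions with physical energy densities and a general convex effective lagrangian. For every interaction, even a time-dependent one, the Hubble rate and the total equation of state obey sharp late-time bounds. At one loop these bounds force the universe to accelerate forever. We then construct a Lyapunov function and prove convergence to a de Sitter state under a single inequality on the interaction. For an analytic lagrangian, convergence holds for all interactions $Q=H\rho_{tot}\,g(\Omega_m)$ if and only if the lagrangian is convex in the logarithm of the field strength, as it is at one loop. Interactions that violate the inequality can have periodic attractors, on which $w_{tot}$ does not tend to $-1$.
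\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{sn} calls for a component with negative pressure. If its equation of state (EOS) stays below $-1$, the expansion can end in a big rip \cite{rip}. An exchange of energy with matter is often introduced to explain why the two densities are comparable today (see \cite{review} for a review). Such a coupling may remove a future singularity, but it may also create one \cite{sing} or make the densities oscillate \cite{jungle}. Its form is unknown, so one would like predictions that do not depend on it.

One candidate for dark energy is a Yang-Mills (YM) condensate \cite{zhang}, described by the quantum effective lagrangian of \cite{pagels}. Zhang, Xia and Zhao \cite{zxz} coupled the 1-loop condensate to matter and radiation, and the 2-loop and 3-loop models followed in \cite{two,three}. These works integrate the equations numerically for chosen couplings and test the critical points for linear stability.

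Zhao \cite{zhao} considered the 1-loop model with a general interaction $Q$ (see also \cite{zzt}). The main result there is conditional: \emph{if} a critical point attracts the solution, then the final state has $w_y\le-1$ and $w_{tot}=-1$, and there is no big rip. Don\`a, Marcian\`o, Zhang and Antolini \cite{dona} passed to a general lagrangian with a minimum. They integrated the uncoupled equation and found the critical points of three linear couplings, whose stability was left to depend on the form of the lagrangian. Similar local analyses exist for other fluids with a nonlinear EOS \cite{aljaf}.

The relation $w_{tot}=-1$ holds at any critical point, simply because the total density is constant there. The fate of the universe therefore rests on a question that these works do not answer for general couplings: \emph{must the solution approach a critical point at all, and what happens if it does not?}

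In this work we address both parts. For arbitrary $Q$ we find the best possible late-time bounds on $H$ and $w_{tot}$, with no attractor assumed. For a class of $Q$ containing arbitrary functions, and including all four cases of \cite{zhao}, we prove that every physical solution converges to a de Sitter state. We also show that convergence can fail outside this class. The main tool is a Lyapunov function. Like those of Lur'e and Postnikov in control theory it contains an integral of the arbitrary nonlinearity, and we use it through LaSalle's invariance argument \cite{khalil}. To our knowledge the function itself, and the resulting criterion, are new.

Sec.~II sets up the system and derives the two general results. Sec.~III applies them to several families of interactions and shows that the conditions are sharp. Sec.~IV collects the conclusions.

\section{Dynamical system and its late-time behavior}

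We take a flat, expanding Robertson-Walker universe and the isotropic electric $SU(2)$ configuration, with order parameter $F=E^2$. For an effective lagrangian $\cL(E)$ one has \cite{dona}
\be
\rho_y=E\cL_E-\cL,\qquad p_y=\cL-\tfrac13E\cL_E ,
\label{rhop}
\ee
where $\cL_E=d\cL/dE$. We assume that on a range $E\ge E_0>0$ the lagrangian is $C^2$ and satisfies
\be
\cL_{EE}>0,\qquad \cL_E(E_*)=0\ \ \hbox{for some } E_*>E_0,
\label{hyp}
\ee
with $\rho_y(E_0)\ge0$ and $\rho_y\to\infty$ as $E\to\infty$. Since $d\rho_y/dE=E\cL_{EE}$, the first condition says that the energy grows with the field. The second says that a condensate exists. Its density is $\rho_*=-\cL(E_*)>0$, and we put $H_*^2=8\pi G\rho_*/3$.

The field exchanges energy with dust according to
\be
\dot\rho_y+3H(\rho_y+p_y)=-Q,\qquad \dot\rho_m+3H\rho_m=Q .
\ee
Define
\be
r=\frac{\rho_y}{\rho_*},\quad x=\frac{\rho_m}{\rho_*},\quad
P(r)=\frac{p_y}{\rho_*},\quad f=\frac{Q}{H\rho_*},
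\ee
and $T=r+x=H^2/H_*^2$. With a prime for $d/dN$, $N=\ln a$, the equations become
\be
r'=-3(r+P)-f,\qquad x'=-3x+f .
\label{sys}
\ee
Their sum does not contain the interaction:
\be
T'=-3(T+P),\qquad w_{tot}=P/T .
\label{T}
\ee

Three identities follow from (\ref{rhop}):
\begin{gather}
r+3P=2\cL/\rho_*\ge-2,\label{id1}\\
r+P=2E\cL_E/(3\rho_*),\label{id2}\\
\sigma(r)\equiv3(1+P_r)=2+\frac{2\cL_E}{E\cL_{EE}}
=\frac{2(E\cL_E)_E}{E\cL_{EE}} .\label{id3}
\end{gather}
By (\ref{id2}), $w_y<-1$ exactly when $r<1$. By (\ref{id3}), $P_r\le-1/3$ for $r\le1$. Let $r_0=\rho_y(E_0)/\rho_*$. On $[r_0,1]$ the function $-P$ thus increases strictly, from
\be
\chi\equiv-P(r_0),\qquad r_0<\chi<1,
\ee
to $1$.

At one loop, $\cL=\frac b2E^2(y-1)$ with $y=\ln(E^2/\kappa^2)$, where $b$ is the Callan-Symanzik coefficient and $\kappa$ the renormalization scale. Then $\rho_*=b\kappa^2/2$ and
\be
r=(1+y)e^y,\quad P=\Big(\frac y3-1\Big)e^y,\quad \sigma=\frac{4(1+y)}{2+y}.
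\label{oneloop}
\ee
Our assumptions hold on the whole range $\rho_y\ge0$, that is $y\ge-1$, with $r_0=0$ and $\chi=4/(3e)$.

We call a solution \emph{physical} if $r\ge r_0$ and $x>0$ for all $N\ge0$. At one loop this only forbids the coupling to exhaust the matter or to make $\rho_y$ negative. We write $T_0=T(0)$.

\subsection{Arbitrary interaction}

For the moment $f$ may depend on anything, including time. We need only that it is continuous along the solution. From (\ref{T}) and (\ref{id1}),
\be
T'=-2T-x-(r+3P)\le-2(T-1)-x ,
\ee
which integrates to
\be
e^{2N}(T-1)\le T_0-1-\int_0^Ne^{2\tilde N}x\,d\tilde N .
\label{upper}
\ee
Whenever $T\le1$ we have $r\le1$ and $-P\ge\chi$, so that $T'\ge-3(T-\chi)$. Hence
\be
T\ge\chi-\max(\chi-T_0,0)\,e^{-3N}.
\label{lower}
\ee
The same two differential inequalities show that a solution which enters the strip $\chi<T<1$ never leaves it.

These estimates hold on any interval on which $r\ge r_0$ and $x>0$. They confine $T$ between $\min(T_0,\chi)$ and $\max(T_0,1)$. So $H$ and $\dot H=-\frac32H_*^2(T+P)$ are bounded, and no curvature singularity can develop.

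By (\ref{upper}) and (\ref{lower}), every limit point of a physical solution as $N\to\infty$ has $\chi\le T\le1$ and $r_0\le r\le T$. At such a point $P(T)\le P(r)\le-\chi$. All late-time limit values therefore satisfy
\begin{gather}
\sqrt\chi\,H_*\le H\le H_*,\qquad w_y\le-1,\label{band1}\\
w_-\le w_{tot}\le-\chi,\qquad w_-\equiv\min_{\chi\le T\le1}\frac{P(T)}{T}.\label{band2}
\end{gather}
Moreover, (\ref{T}) gives
\be
\frac1N\int_0^Nw_{tot}\,d\tilde N=-1-\frac{\ln(T/T_0)}{3N}=-1+O(N^{-1}).
\label{mean}
\ee

The bounds (\ref{band1}) and (\ref{band2}) cannot be improved. Any $C^1$ history $r(N)$ with $r_0\le r<T$ is produced by some time-dependent coupling: solve (\ref{T}) for $T$ and read off $f$ from (\ref{sys}). Consider the following steps.
\begin{enumerate}
\item Set $f=0$ until $(r,x)$ is close to $(1,0)$. Then $H\simeq H_*$ and $w_y\simeq-1$.
\item Lower $r$ to $r_0$ within a short time $\delta N$. As $T$ changes by $O(\delta N)$, this gives $w_{tot}\simeq-\chi$.
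\item Hold $r=r_0$, so that $T$ decreases towards $\chi$.
\item At any chosen value of $T$, raise $r$ quickly to just below $T$. This gives $w_{tot}\simeq P(T)/T$.
\end{enumerate}
Repeating the steps with increasing accuracy produces a solution that saturates every bound. We have obtained:

\textbf{Result 1.} \emph{For every interaction, a physical solution has bounded $H$ and $\dot H$ and obeys (\ref{band1})--(\ref{mean}). The bounds (\ref{band1}) and (\ref{band2}) are sharp. If $\chi>1/3$, the expansion accelerates at all sufficiently late times, whatever the interaction. If $\chi<1/3$, this fails for some interactions.}

At one loop $\chi\simeq0.49$, so eternal acceleration is unconditional. Here $w_-=\frac13-\frac4{3W}$ with $We^W=\frac43$, and the late-time ranges are
\be
0.70\lesssim H/H_*\le1,\qquad -1.64\lesssim w_{tot}\lesssim-0.49 .
\ee

Equation (\ref{upper}) also gives a criterion for phantom crossing. If $\int^\infty a^2\rho_m\,dN$ diverges, then $T<1$ after a finite time, and $w_y<-1$ from then on.

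\subsection{Convergence to de Sitter expansion}

From now on $f(r,x)$ is a $C^1$ function on $r\ge r_0$, $x\ge0$, $T>0$. Suppose that, for $T\le\max(T_0,1)$,
\be
f(r,0)\ge0,\qquad f(r_0,x)\le3(\chi-r_0).
\label{inward}
\ee
Then $x'\ge-Cx$ and $(r-r_0)'\ge-C(r-r_0)$ for some constant $C$. Together with the bounds on $T$, this shows that initial data with $r\ge r_0$ and $x>0$ give a physical solution. Condition (\ref{inward}) is only a convenient test, and the argument below applies to any physical solution.

Let
\be
u=\Omega_m=\frac xT,\qquad s=\ln T,\qquad \ell=\ln u,
\ee
and define
\be
K=\frac{Q}{H\rho_m}-3,\qquad \Phi=3(1+w_{tot}).
\ee
The system (\ref{sys}) takes the form
\be
s'=-\Phi,\qquad \ell'=K+\Phi .
\label{sl}
\ee
Subscripts $s$ and $\ell$ denote partial derivatives in these variables. From $\Phi=3+3P\big((1-u)T\big)/T$ we find $\Phi_\ell=-3uP_r$ and $\Phi_s=3(1-u)P_r+3-\Phi$. Therefore
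\be
\Phi+\Phi_s-\Phi_\ell=\sigma .
\label{key}
\ee

We work in the region
\be
\cU=\{\chi<T<1,\ r\ge r_0,\ x>0\},
\ee
where $\Phi_\ell\ge u>0$. For each $T\in(\chi,1)$ the equation $P(r)=-T$ has one root in $(r_0,1)$, and there $x=-(r+P)>0$. So the set $\Phi=0$ in $\cU$ is a $C^1$ curve $\cC$, given by $\ell=\ell_*(s)$, and $\Phi$ has the sign of $\ell-\ell_*$. By (\ref{key}),
\be
\frac{d\ell_*}{ds}=-\frac{\Phi_s}{\Phi_\ell}=-1-\frac{\sigma}{\Phi_\ell}.
\label{slope}
\ee
The critical points in $\cU$ are the points of $\cC$ with $K=0$. The matrix $M$ of the linearized system there has
\be
{\rm tr}\,M=K_\ell-\sigma,\quad \det M=\Phi_\ell(K_s-K_\ell)-\sigma K_\ell .
\label{lin}
\ee

Fix a constant $\theta\le1$ and put
\be
\Delta\equiv\sigma-(1-\theta)K_s-\theta K_\ell .
\ee
Our condition on the interaction is
\be
\Delta\ge0\ \hbox{in }\cU,\qquad \Delta\not\equiv0\ \hbox{on each arc of }\cC .
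\label{crit}
\ee
For $\theta=1$ this is a Bendixson-Dulac condition, since $-\Delta/x$ is then the divergence of $(r',x')/x$. For $\theta=0$ it places no restriction on $K_\ell$.

With the weight $\mu=e^{\theta s-(1-\theta)\ell}$, define on $\cU$
\be
V=V_0(s)+\int_{\ell_*(s)}^{\ell}\mu\,[\Phi-(1-\theta)K]\,d\tilde\ell ,
\label{V}
\ee
where the integral is taken at fixed $s$, and
\be
\frac{dV_0}{ds}=(\mu K)\big|_{\cC}\Big[\theta-(1-\theta)\frac{d\ell_*}{ds}\Big].
\label{V0}
\ee
Using $\mu_s=\theta\mu$, $\mu_\ell=(\theta-1)\mu$ and (\ref{key}), one checks that
\be
\partial_s\{\mu[\Phi-(1-\theta)K]\}=\partial_\ell\{\mu(\Phi+\theta K)\}+\mu\Delta .
\ee
When (\ref{V}) is differentiated, the terms from the lower limit cancel against (\ref{V0}). This leaves
\begin{align}
V_s&=\mu(\Phi+\theta K)+\int_{\ell_*}^{\ell}\mu\Delta\,d\tilde\ell,\\
V_\ell&=\mu[\Phi-(1-\theta)K].
\end{align}
Along a solution of (\ref{sl}) we then have
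\be
V'=-(1-\theta)\mu K^2-\Phi\int_{\ell_*}^{\ell}\mu\Delta\,d\tilde\ell\ \le\ 0,
\label{Vdot}
\ee
because $\Phi$ has the sign of $\ell-\ell_*$.

The function $V$ may be unbounded as $x\to0$, and the critical points need not be isolated, so convergence requires a further argument. Suppose that $T$ does not converge along some physical solution. By Result 1 its lower and upper limits satisfy $\chi\le T_-<T_+\le1$, and the solution eventually stays in $\cU$. By (\ref{crit}) we can choose a closed interval $J\subset(\ln T_-,\ln T_+)$ of positive length such that $\Delta>0$ on the arc $\cC_J$ of $\cC$ above $J$. We reach a contradiction in three steps.

(i) \emph{$V$ has a finite limit.} Between a downward passage through $J$ and the next upward one, $s$ has a local minimum below $J$. There $\Phi=0$ and $V=V_0(s)$. On the part of $\cC$ below $J$, including its end $T=\chi$, the value of $x$ is bounded away from zero. So $V_0$ is bounded there, by (\ref{slope}) and (\ref{V0}). Thus the nonincreasing function $V(N)$ is bounded along a sequence $N_n\to\infty$, and it converges.

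(ii) \emph{$K=0$ on $\cC_J$.} Let $\omega$ be the set of limit points of the solution. It is invariant, and $V$ is constant on $\omega\cap\cU$ by (i). Hence $V'=0$ on $\omega\cap\cU$. For $s\in J$ and $\ell\ne\ell_*$ the last term of (\ref{Vdot}) is nonzero, so all points of $\omega\cap\cU$ with $s\in J$ lie on $\cC_J$.

Conversely, each value $s\in J$ is taken at arbitrarily late times with $s'\le0$. At these times the solution lies in the compact set
\[
Z=\{s\in J,\ \ell\ge\ell_*(s),\ r\ge r_0\}\subset\cU .
\]
It follows that all of $\cC_J$ belongs to $\omega$. On $\cC$ we have $\Phi'=\Phi_\ell K$. If $K\neq0$ at an interior point of $\cC_J$, the orbit through it would leave $\cC$ while remaining in $\omega\cap\cU$ with $s\in J$. This is impossible, so $K=0$ on $\cC_J$.

(iii) \emph{$\Delta\le0$ on $\cC_J$.} By (ii), $\cC_J$ consists of critical points, which the solution cannot meet. Its downward passages through $J$ are therefore graphs $\ell=\ell_n(s)>\ell_*(s)$. They lie in $Z$ and can accumulate only on $\cC_J$, so $\ell_n\to\ell_*$ uniformly. By (\ref{sl}),
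\[
d\ell_n/ds=-1-K/\Phi .
\]
Both $K$ and $\Phi$ vanish on $\cC_J$. By Cauchy's mean value theorem, $K/\Phi$ tends uniformly to $(K_\ell/\Phi_\ell)|_\cC$. Hence $d\ell_*/ds=-1-K_\ell/\Phi_\ell$, and comparison with (\ref{slope}) gives $K_\ell=\sigma$ on $\cC_J$. Differentiating $K=0$ along the arc gives $K_s=\sigma+\sigma^2/\Phi_\ell$. Consequently
\[
\Delta=-(1-\theta)\,\sigma^2/\Phi_\ell\le0\quad\hbox{on }\cC_J,
\]
which contradicts the choice of $J$.

So $T$ tends to some $T_c\in[\chi,1]$. The solution stays in a compact set on which $f$ and $P_r$ are continuous, so $T''$ is bounded. A convergent function with bounded second derivative has $T'\to0$ (Barbalat's lemma \cite{khalil}). By (\ref{T}), $P(r)\to-T_c$. All limit values of $r$ lie in $[r_0,1]$, where $P$ is one-to-one. Therefore $r$ and $x$ converge, and we have proved:

\textbf{Result 2.} \emph{If (\ref{crit}) holds for some $\theta\le1$, every physical solution converges to a single critical point. In particular, $H$ tends to a constant in $[\sqrt\chi H_*,H_*]$ and $w_{tot}\to-1$.}

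The existence of the critical point is part of the conclusion, and the initial state need not be close to it.

\section{Families of interaction models}

In Cases a--c we assume that $\cL$ is a strictly convex function of $\ln E$ between $E_0$ and $E_*$. By (\ref{id3}) this means that
\be
\sigma\ge0\ \hbox{on }[r_0,1],\qquad \sigma\not\equiv0\ \hbox{on each subinterval}.
\label{logconvex}
\ee
The 1-loop lagrangian has this property, by (\ref{oneloop}).

The 2-loop lagrangian of \cite{two}, with the choice $\delta=3$ made there, also has it on a suitable range. It reads $\cL=\frac b2E^2\lambda$, where
\be
\lambda=z-3+\eta\ln z,\quad z=y+2,\quad \eta=\tfrac{102}{121}.
\ee
One finds
\begin{gather*}
(E\cL_E)_E=2bES,\qquad \cL_{EE}=b\Big[S+1+\eta\frac{z-1}{z^2}\Big],\\
S=z-1+\eta\Big(\ln z+\frac2z-\frac1{z^2}\Big).
\end{gather*}
Here $dS/dz=1+\eta(z^2-2z+2)/z^3>0$ and $S(0.7)\simeq0.09$. Also $1+\eta(z-1)/z^2>0$ for $z\ge0.7$. The minimum of $\cL$ is at $z\simeq1.149$. Thus (\ref{hyp}) and (\ref{logconvex}) hold if $E_0$ is placed at $z=0.7$. This gives $r_0\simeq0.665$, $\chi\simeq0.860$ and $\rho_*\simeq0.740\,b\kappa^2/2$.

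\textbf{Case a}: $Q=H\rho_{tot}\,g(\Omega_m)$, where $g$ is any $C^1$ function on $[0,1]$. These are the couplings built from $H$ and the two densities without a new scale. The function $g$ need not be monotonic or of one sign. Since $K=g(u)/u-3$, we have $K_s=0$, and $\theta=0$ gives $\Delta=\sigma$. Every physical solution therefore converges to a de Sitter state. The limit satisfies
\be
g(u_c)=3u_c,\qquad w_y=-\frac1{1-u_c},
\ee
and at one loop $y_c=-3u_c/(4-u_c)$. At a critical point in $\cU$ we have $K_\ell=dg/du-3$. By (\ref{lin}), the point is stable if $dg/du<3$ and is a saddle if $dg/du>3$. This test is the same for all lagrangians obeying (\ref{logconvex}).

As an example take $Q=H(\alpha\rho_y+\gamma\rho_m)$, with $\alpha\ge0$ and $\gamma<3$. There is only one root $u_c$, so every physical solution has
\be
\Omega_m\to\frac{\alpha}{3+\alpha-\gamma},\qquad w_y\to-1-\frac{\alpha}{3-\gamma}.
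\ee
At one loop, (\ref{inward}) holds whenever $\gamma\max(T_0,1)\le4/e$. The choices $\gamma=0$ and $\gamma=\alpha$ give the critical points of \cite{zhao,dona}, which are now seen to attract all physical solutions. For $\alpha=0$ those works report no attractor. The solutions do converge in that case, to the pure condensate $(r,x)=(1,0)$.

Convergence persists if we add terms $H^{1-n}\rho_{tot}\,g_n(\Omega_m)$ with $n\ge0$ and $C^1$ functions $g_n\ge0$, since these give $K_s\le0$.

\textbf{Case b}: $Q=A(H)\rho_y+B(H)\rho_m$, where $A\ge0$ and $B$ are any $C^1$ functions. Now $K_\ell=-A/(uH)\le0$, and $\theta=1$ gives $\Delta\ge\sigma$. Again every physical solution converges.

This family contains the constant decay rate, $Q=\Gamma\rho_y$ with $\Gamma>0$, studied in \cite{zxz,two}. Its critical point is unique. Indeed $dx/dr=-\sigma/3\le0$ along $\cC$, so $K+3\propto r/(x\sqrt{r+x})$ increases strictly with $r$. The point is stable by (\ref{lin}), because $K_s=-3/2$ and $K_\ell=-3/(1-u_c)$ there.

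At one loop (\ref{inward}) holds for all $\Gamma>0$. At two loops, $H\ge\sqrt{r_0}H_*$ shows that it holds for
\be
\Gamma\le\frac{3(\chi-r_0)}{\sqrt{r_0}}\,H_*\simeq0.72H_* .
\ee
This covers the range $\Gamma\le0.6\,(4\pi Gb\kappa^2/3)^{1/2}$ explored numerically in \cite{two}. In both models the critical point thus attracts \emph{all} initial data with $r\ge r_0$ and $x>0$.

The conclusion survives if uncoupled radiation is included, as it is in those works. Radiation leaves (\ref{T}) and the bounds on $T=r+x$ unchanged. It adds to $H^2$ a positive term proportional to $e^{-4N}$, which preserves (\ref{inward}) and makes the system asymptotically autonomous. By a theorem of Markus \cite{markus}, a bounded solution of such a system converges to an asymptotically stable critical point of the limiting system if it has a limit point in the basin of that point. Here every limit point lies in the basin, including those with $x=0$, where $f>0$.

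\textbf{Case c}: the holographic 1-loop model of \cite{zhao}. Following Li \cite{li}, one imposes $\rho_y=3d^2M_P^2/L^2$, where $d>0$ and $L$ is the future event horizon $R_h=a\int_t^\infty d\tilde t/a$. The relation $\dot L=HL-1$ is equivalent to
\be
f=-3(r+P)-2r\Big(\frac{\sqrt{r/T}}{d}-1\Big).
\ee
We keep $\Omega_y=r/T$ in this formula, whereas \cite{zhao} substitutes an expression valid at the critical point. The last term is homogeneous of degree one in $(r,x)$, so
\be
K_s=\frac{3(r+P)-r\sigma}{x}\le0\quad\hbox{in }\cU .
\ee
Result 2 applies with $\theta=0$, and $H$ tends to a positive constant. Then $HR_h\to1$, and $\Omega_y=d^2/(HR_h)^2\to d^2$. There is consequently no physical solution for $d>1$. For $d<1$ every physical solution has
\be
w_y\to-\frac1{d^2},\qquad y\to-\frac{3(1-d^2)}{3+d^2}.
\ee

At this point $K_\ell=\sigma-2$ and $K_s=-3-\sigma r/x$. With $\Phi_\ell=u(3-\sigma)$, (\ref{lin}) gives $\det M=-(\Phi_\ell+\sigma)<0$. The point is a saddle, in agreement with the finding of \cite{zhao} that it is not an attractor.

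The instability, however, is excluded by the definition of the model. The general solution of $\dot L=HL-1$ is $L=R_h+Ca$, and the horizon requires $C=0$ (this boundary condition is discussed in \cite{kim}). On the stable manifold of the saddle both $L$ and $R_h$ are bounded, so $C=0$ there. Physical holographic solutions thus exist for $d<1$, and all of them end in de Sitter expansion.

\textbf{Case d}: oscillating models. We finally show that the conditions above are needed. In this case $\cL$ is taken to be analytic, and (\ref{logconvex}) is not assumed. Choose a point $(s_c,\ln u_c)$ of $\cC$, with $T_c=e^{s_c}$.

Near this point $\xi=T-T_c$ and $v=-3(T+P)$ are coordinates, since $P_r\ne0$. In a neighborhood of it, take
\be
f=-3(r+P)+\frac{3v-\xi+v(\varepsilon^2-\xi^2-v^2)}{3P_r},
\ee
with $\varepsilon>0$ small. Then (\ref{sys}) becomes
\be
\xi'=v,\qquad v'=-\xi+v(\varepsilon^2-\xi^2-v^2).
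\ee
Since $(\xi^2+v^2)'=2v^2(\varepsilon^2-\xi^2-v^2)$, the circle $\xi^2+v^2=\varepsilon^2$ is an attracting periodic orbit. On it
\be
w_{tot}=-1-\frac{\varepsilon\cos N}{3(T_c+\varepsilon\sin N)} .
\ee
The interaction is smooth and autonomous, and it is positive on the orbit because $f=3x+O(\varepsilon)$. So even at one loop, an attractor need not have $w_{tot}=-1$.

Next consider the family
\be
K=\nu\Big(\frac u{u_c}-1\Big)+c\int_{s_c}^{s}\sigma\big((1-u)e^{\tilde s}\big)\,d\tilde s ,
\ee
with constants $\nu$ and $c$. It has $K_s=c\sigma$ everywhere. The chosen point is critical, with $K_\ell=\nu$. By (\ref{lin}), ${\rm tr}\,M=\nu-\sigma$ changes sign at $\nu=\sigma$, where
\be
\det M=\sigma\,[(c-1)\Phi_\ell-\sigma].
\label{hopf}
\ee
If this is positive, a complex pair of eigenvalues crosses the imaginary axis with nonzero speed as $\nu$ varies. Hopf's theorem \cite{hopf} then gives periodic orbits arbitrarily close to the critical point, for suitable $\nu$. These orbits lie in $\cU$, so they are physical. We use this in two ways.

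First let $c=0$, which is an interaction of Case a with quadratic $g$. Suppose that $\sigma<0$ somewhere in $[r_0,1]$. Since $\sigma(1)=2$, the supremum $r_1$ of such points lies in $(r_0,1)$, and $\sigma(r_1)=0$. Near $r_1$ the quantity $\Phi_\ell\ge u$ stays away from zero on $\cC$. We can therefore choose the critical point so that $-\Phi_\ell<\sigma<0$, which makes (\ref{hopf}) positive. If instead $\sigma\ge0$ throughout, analyticity and $\sigma(1)=2$ imply (\ref{logconvex}), and Case a applies. This proves:

\textbf{Result 3.} \emph{Let $\cL$ be analytic and satisfy the assumptions of Sec.~II. All physical solutions of all models $Q=H\rho_{tot}\,g(\Omega_m)$ converge to de Sitter states if and only if $\cL$ is convex in $\ln E$ for $E_0\le E\le E_*$.}

Second, take the 1-loop model and any $c>1$. As $y\to-1$ along $\cC$, we have $\sigma\to0^+$ and $\Phi_\ell\to3$, so (\ref{hopf}) is again positive for a suitable critical point. Hence the $\theta=0$ condition $K_s\le\sigma$ in Result 2 cannot be relaxed to $K_s\le c\,\sigma$ for any $c>1$.

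\section{Conclusion and discussion}

We have studied the late-time evolution of coupled YM dark energy without assuming that an attractor exists. For physical solutions the findings are as follows.

\emph{a.} No interaction produces a big rip. At late times $H$, $w_y$ and $w_{tot}$ obey the sharp bounds (\ref{band1}) and (\ref{band2}), and the mean of $w_{tot}$ tends to $-1$. At one loop the universe accelerates forever for every interaction.

\emph{b.} Under condition (\ref{crit}), every solution converges to a de Sitter state. For lagrangians strictly convex in $\ln E$, this includes all scale-free couplings and all decay laws of Case b. For analytic lagrangians, convexity in $\ln E$ is also necessary for the scale-free statement.

\emph{c.} The holographic 1-loop model with $d<1$ ends in de Sitter expansion with $\Omega_y=d^2$, although its critical point is a saddle.

\emph{d.} The limit $w_{tot}\to-1$ is not independent of the interaction, since some couplings have periodic attractors.

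These results concern the homogeneous electric background. They do not address inhomogeneous perturbations in the phantom region, where the dielectric constant is negative. We have verified the hypotheses for the 1-loop lagrangian and for the stated range of the 2-loop one, but not for the 3-loop lagrangian of \cite{three} or the non-perturbative example of \cite{dona}. The upper bound (\ref{upper}), which excludes the big rip, uses only $\cL\ge-\rho_*$ and holds on any branch where this is true.

Finally, no coupling can relieve the fine-tuning of $\kappa$. A universe that starts at high density has $\rho_{tot}\ge\chi\rho_*$ at all later times, by (\ref{lower}). At one loop, with $b=11/(12\pi^2)$ and the present density $\rho_{tot}=8.099h^2\times10^{-11}\,{\rm eV}^4$, this gives
\be
\kappa\le\Big(\frac{3e\rho_{tot}}{2b}\Big)^{1/2}\simeq6.0\,h\times10^{-5}\,{\rm eV}^2 .
\ee
The low energy scale found in \cite{zhao} for attractor solutions is therefore required for every interaction.

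\begin{thebibliography}{99}

\bibitem{sn}
A.G.Riess et al., Astron.J. {\bf 116} (1998) 1009;
S.Perlmutter et al., Astrophys.J. {\bf 517} (1999) 565.

\bibitem{rip}
R.R.Caldwell, M.Kamionkowski and N.N.Weinberg, Phys.Rev.Lett. {\bf 91} (2003) 071301.

\bibitem{review}
S.Bahamonde, C.G.B\"ohmer, S.Carloni, E.J.Copeland, W.Fang and N.Tamanini, arXiv:1712.03107.

\bibitem{sing}
J.Beltr\'an Jim\'enez, D.Rubiera-Garcia, D.S\'aez-G\'omez and V.Salzano, arXiv:1607.06389.

\bibitem{jungle}
J.Perez, A.F\"uzfa, T.Carletti, L.M\'elot and L.Guedezounme, arXiv:1306.1037.

\bibitem{zhang}
Y.Zhang, Phys.Lett.B {\bf 340} (1994) 18; Gen.Rel.Grav. {\bf 34} (2002) 2155.

\bibitem{pagels}
H.Pagels and E.Tomboulis, Nucl.Phys.B {\bf 143} (1978) 485;
S.Adler, Phys.Rev.D {\bf 23} (1981) 2905.

\bibitem{zxz}
Y.Zhang, T.Y.Xia and W.Zhao, Class.Quant.Grav. {\bf 24} (2007) 3309.

\bibitem{two}
T.Y.Xia and Y.Zhang, Phys.Lett.B {\bf 656} (2007) 19.

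\bibitem{three}
S.Wang, Y.Zhang and T.Y.Xia, JCAP {\bf 10} (2008) 037.

\bibitem{zhao}
W.Zhao, \emph{Attractor Solution in Coupled Yang-Mills Field Dark Energy Models}, arXiv:0810.5506.

\bibitem{zzt}
W.Zhao, Y.Zhang and M.L.Tong, arXiv:0909.3874.

\bibitem{dona}
P.Don\`a, A.Marcian\`o, Y.Zhang and C.Antolini, arXiv:1509.05824.

\bibitem{aljaf}
M.Aljaf, D.Gregoris and M.Khurshudyan, arXiv:1911.00747.

\bibitem{khalil}
H.K.Khalil, \emph{Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002).

\bibitem{markus}
L.Markus, in \emph{Contributions to the Theory of Nonlinear Oscillations III} (Princeton U. Press, 1956) 17;
H.R.Thieme, J.Math.Biol. {\bf 30} (1992) 755.

\bibitem{li}
M.Li, Phys.Lett.B {\bf 603} (2004) 1.

\bibitem{kim}
H.C.Kim, J.W.Lee and J.Lee, EPL {\bf 102} (2013) 29001.

\bibitem{hopf}
J.E.Marsden and M.McCracken, \emph{The Hopf Bifurcation and Its Applications} (Springer, 1976).

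\end{thebibliography}
\end{document}
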